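\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\def\F{\mathbb{F}}
\def\C{\mathscr{C}}
\def\D{\mathscr{D}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{A short existence proof for cyclotomic orthomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A map $\theta$ on $\F_q$ is an \emph{orthomorphism} if $\theta(x)$ and
  $\theta(x)-x$ both permute $\F_q$. When $\theta(0)=0$, its \emph{least
  index} is the smallest index of a subgroup of $\F_q^*$ on whose cosets
  $\theta(x)/x$ is constant. A theorem of Fear and Wanless lists the least
  indices that occur in each field. We give a short, self-contained proof
  that needs no computer. It also covers least index $(q-1)/2$ for
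  $q\equiv23\pmod{24}$, where an identity in the original argument fails.

  Fear and Wanless also used Weil's theorem to find pairwise orthogonal
  orthomorphisms of prescribed least indices in large fields. We obtain these
  by elementary counting, with a smaller bound on the order of the field.

  \bigskip
  \noindent Keywords: finite field, cyclotomic orthomorphism, least index,
  harmonious sequence.
\end{abstract}

\section{Introduction}

Let $\F=\F_q$ be the field with $q$ elements. We call $\theta:\F\to\F$ an
\emph{orthomorphism} if both $\theta$ and $x\mapsto\theta(x)-x$ are
bijections. For a divisor $k$ of $q-1$, let $H_k$ be the subgroup of index $k$
in $\F^*$. Its cosets are the \emph{cyclotomy classes of index $k$}. The
\emph{multiplier} of a map $\theta$ at $x\in\F^*$ is $\theta(x)/x$. A map that
fixes $0$ is \emph{cyclotomic of index $k$} if its multiplier is constant on
each of these classes. Write $\C_k=\C_k(q)$ for the set of orthomorphisms with
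this property, and $\D_k=\D_k(q)$ for the set of those that lie in no
$\C_\ell$ with $\ell<k$. The members of $\D_k$ have \emph{least index} $k$.
Evans \cite[Problem~28]{Eva92} raised the following question.

\begin{problem}\label{p:evans}
  For which $a\mid b\mid(q-1)$ is the inclusion $\C_a(q)\subseteq\C_b(q)$
  strict?
\end{problem}

Niederreiter and Winterhof \cite{NW05} showed that $\D_k\ne\emptyset$ for
$k<(q-1)/2$. The main theorem of Fear and Wanless \cite[Thm~2]{FW17} answers
Problem~\ref{p:evans} by settling the two remaining indices. Their proof is
the only one that we know of. Most of its work concerns $k=(q-1)/2$, for which
they set up a system of equations and inequations and tabulate four solutions,
using square roots of $-3$, $-1$, $-2$ and $2$. Two of these have a parameter
that must avoid the roots of a polynomial of degree $10$ or $12$, and the other
two need special care in certain characteristics. The fourth contains an
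error, which we describe in \S\ref{s:conclude}.

Our proof divides the fields differently, according to whether their order is
prime. In a prime field we take a map that, up to signs, is the cycle
$(1\;2\;\cdots\;k)$. It comes from a sequence of Beals, Gallian, Headley and
Jungreis \cite{BGHJ91}, and the new observation is that it has least index
$(q-1)/2$. In any other field we add constants to a linear map on one or two
additive cosets, which treats the indices $q-1$ and $(q-1)/2$ together. This
extends a construction of Evans for characteristic $2$, recorded in
\cite[Thm~4]{FW17}. Everything that we use is proved below.

We collect three easy lemmas in \S\ref{s:basics} and prove the theorem in
\S\ref{s:exist}. In \S\ref{s:orth}, which is not needed for that proof, we
remove Weil's theorem from the construction of pairwise orthogonal
orthomorphisms in \cite[Cor.~1]{FW17}. We close in \S\ref{s:conclude} with a
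comparison of the two approaches to index $(q-1)/2$.

\section{The basics}\label{s:basics}

Throughout, $q-1=km$, so that $m=|H_k|$. Note that a map fixing $0$ is
cyclotomic of index $k$ exactly when $\theta(hx)=h\theta(x)$ for all
$h\in H_k$ and $x\in\F$. A single test will identify every least index in this
paper.

\begin{lemma}\label{l:test}
  If $\theta\in\C_k$ has a multiplier that occurs at exactly $m$ points of
  $\F^*$, then $\theta\in\D_k$.
\end{lemma}

\begin{proof}
  If $\theta\in\C_\ell$ with $\ell<k$, then each of its multipliers occurs at
  least $(q-1)/\ell>m$ times.
\end{proof}

The next two lemmas are known; see \cite{NW05} and \cite[\S2]{FW17}.

\begin{lemma}\label{l:perm}
  A cyclotomic map of index $k$ is a permutation if its multipliers all lie in
  one cyclotomy class $C$ of index $k$.
\end{lemma}

\begin{proof}
  It fixes $0$ and sends each class $D$ bijectively onto the class $CD$.
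\end{proof}

For distinct $a,b\in\F\setminus\{0,1\}$, let $N_k(a,b)$ be the
\emph{near-linear} map that sends $x$ to $ax$ if $x\in H_k$, and to $bx$
otherwise. (For $k=1$ it is the linear map $x\mapsto ax$.)

\begin{lemma}\label{l:nearlin}
  If $a/b$ and $(a-1)/(b-1)$ lie in $H_k$, then $N_k(a,b)\in\D_k$. Such $a$
  and $b$ exist whenever $m\ge3$.
\end{lemma}

\begin{proof}
  The map is an orthomorphism by Lemma~\ref{l:perm}. Its multiplier equals $a$
  precisely on $H_k$, so Lemma~\ref{l:test} applies. If $m\ge3$, choose
  distinct $u,v\in H_k\setminus\{1\}$ and put $b=(1-v)/(u-v)$ and $a=ub$. Then
  $b\notin\{0,1\}$, $a\ne b$ and $a-1=v(b-1)$, as required.
\end{proof}

\section{Existence of cyclotomic orthomorphisms}\label{s:exist}

In this section we prove the theorem of Fear and Wanless, including the fact
that its exceptions are genuine.

\begin{theorem}\label{t:main}
  Let $q$ be a prime power and let $k\mid(q-1)$. Then $\D_k(q)$ is empty if
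  and only if
  \begin{equation}\label{e:exc}
    (q,k)\in\big\{(2,1),\,(3,2),\,(4,3),\,(5,2),\,(5,4),\,(7,3)\big\}.
  \end{equation}
  The equalities $\C_a(q)=\C_b(q)$ with $a\mid b\mid(q-1)$ and $a\ne b$ are
  precisely
  \[
    \C_1(3)=\C_2(3),\quad \C_1(4)=\C_3(4),\quad
    \C_1(5)=\C_2(5)=\C_4(5),\quad \C_1(7)=\C_3(7).
  \]
\end{theorem}

Lemma~\ref{l:nearlin} leaves only $m=1$ and $m=2$. We begin with $m=2$ in
prime fields.

\begin{lemma}\label{l:prime}
  If $q=2k+1\ge11$ is prime, then $\D_k\ne\emptyset$.
\end{lemma}

\begin{proof}
  Put $j=\lfloor k/2\rfloor$, so that $1<j<k$. Define $\theta$ on
  $\{1,\dots,k\}$ by the first row of the following table, and extend it by
  $\theta(0)=0$ and $\theta(-x)=-\theta(x)$.
  \[
    \begin{array}{l|ccc}
                   & x\notin\{j,k\} & \quad x=j\quad & x=k    \\ \hline
      \theta(x)    & -(x+1)         & j+1            & -1     \\
      \theta(x)-x  & -(2x+1)        & 1              & -(k+1) \\
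      \theta(x)+2x & x-1            & 3j+1           & 2k-1
    \end{array}
  \]
  Up to sign, the values in the first row are $1,2,\dots,k$. One of $k$ and
  $k+1$ equals $2j+1$, and $k=-(k+1)$ in $\F$. So, up to sign, the values in
  the second row are $1,3,\dots,2k-1$. Both lists contain exactly one element
  from each class $\{y,-y\}$. Hence $\theta\in\C_k$.

  The values in the third row are integers between $0$ and $q-1$, and only
  $x=1$ gives $0$. Thus the multiplier $-2$ occurs precisely at $\pm1$, and
  $\theta\in\D_k$ by Lemma~\ref{l:test}.
\end{proof}

The permutation $-\theta$ cycles through $j+1,\dots,k,1,\dots,j$ and then
through the negatives of these elements. After doubling, and possibly
reversal, this is the $\#$-harmonious sequence of \cite{BGHJ91}, which is
reproduced in \cite[Lemma~3.6]{OT18}.

In the other fields we can use a proper additive subgroup. For even $q$ the
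map below is the one due to Evans. It is coset-wise affine in the sense of
Bors and Wang \cite{BW21}.

\begin{lemma}\label{l:composite}
  If $q>4$ is not prime and $m\le2$, then $\D_k\ne\emptyset$.
\end{lemma}

\begin{proof}
  Choose $a\in\F\setminus\{0,1\}$, taking $a=2$ if $q$ is odd. The additive
  group $V$ generated by $1$ and $a$ is the prime subfield if $q$ is odd, and
  has order $4$ if $q$ is even. So there is some $c\in\F\setminus V$. For
  $h\in H_k\subseteq\{1,-1\}$ the cosets $hc+V$ are distinct and do not
  contain $0$. Define
  \[
    \theta(x)=
    \begin{cases}
      ax+ha(a-1) & \text{if $x\in hc+V$ with $h\in H_k$,}\\
      ax         & \text{otherwise.}
    \end{cases}
  \]
  The maps $x\mapsto\theta(x)/a$ and $x\mapsto(\theta(x)-x)/(a-1)$ translate
  $hc+V$ by $h(a-1)\in V$ and $ha\in V$ respectively, and fix all points
  outside these cosets. Hence both are permutations. Also $\theta(0)=0$ and
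  $\theta(hx)=h\theta(x)$ for $h\in H_k$, so $\theta\in\C_k$. The multiplier
  $a+a(a-1)/c$ occurs precisely at the $m$ points $hc$, so
  Lemma~\ref{l:test} applies.
\end{proof}

For $m=1$ in prime fields we translate a near-linear map, as in
\cite[Thm~4]{FW17}. Lemma~\ref{l:test} replaces the polynomial representation
used there.

\begin{lemma}\label{l:translate}
  If $q\ge7$ is odd, then $\D_{q-1}\ne\emptyset$.
\end{lemma}

\begin{proof}
  Take an orthomorphism $\theta=N_2(a,b)$ from Lemma~\ref{l:nearlin}. Then
  $x\mapsto\theta(x+1)-a$ is an orthomorphism fixing $0$. Its multiplier at
  $x$ is $a$ if $x+1\in H_2$, and $b+(b-a)/x$ otherwise. The latter expression
  is injective in $x$ and equals $a$ only for $x=-1$. So if $x+1$ is a
  non-square, then the multiplier at $x$ occurs nowhere else. Now apply
  Lemma~\ref{l:test}.
\end{proof}

The exceptions can also be treated by hand. The first part of the next proof
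is the familiar argument that distinct orthomorphisms differ in at least three
places (see, e.g., \cite[\S1]{AW21}).

\begin{lemma}\label{l:small}
  If $q\le5$ or $(q,k)=(7,3)$, then $\C_k=\C_1$. Moreover,
  $\C_1(2)=\emptyset$.
\end{lemma}

\begin{proof}
  Let $\theta\in\C_k$. Its multipliers avoid $0$ and $1$, so $q>2$ and some
  multiplier $a$ occurs twice. If $q\le5$, then $S=\{x:\theta(x)\ne ax\}$ has
  at most $q-3\le2$ elements. Suppose that $x\in S$. By injectivity,
  $\theta(x)=ay$ and $\theta(x)-x=(a-1)z$ for some $y,z\in S\setminus\{x\}$.
  Then $y=z$, and subtracting gives the contradiction $x=y$. So $\theta$ is
  linear.

  If $(q,k)=(7,3)$, then $\theta$ is an odd function, say
  $\theta(x)=ax^5+bx^3+cx$. As $\theta$ is a permutation,
  $0=\sum_x x^2=\sum_x\theta(x)^2=-(2ac+b^2)$. The same holds with $c-1$ in
  place of $c$, so $a=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
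  Lemma~\ref{l:nearlin} shows that $\D_k\ne\emptyset$ if $m\ge3$. If $m\le2$
  and $q>5$, then Lemmas~\ref{l:prime}--\ref{l:translate} do so unless
  $(q,k)=(7,3)$. The pairs left over are those in \eqref{e:exc} and $(3,1)$,
  for which we take $x\mapsto2x$. For the pairs in \eqref{e:exc},
  Lemma~\ref{l:small} gives $\D_k=\emptyset$ and the stated equalities. There
  are no other equalities, since $\D_b\subseteq\C_b\setminus\C_a$ when $a<b$.
\end{proof}

\section{Orthogonal cyclotomic orthomorphisms}\label{s:orth}

Orthomorphisms $\theta$ and $\theta'$ are \emph{orthogonal} when
$\theta-\theta'$ is a bijection. We build orthogonal families from near-linear
maps, as Fear and Wanless do. They find the multipliers with Weil's theorem.
We use instead the double count of K\H{o}v\'ari, S\'os and Tur\'an
\cite{KST54}. All classes in this section have index $k$.

\begin{lemma}\label{l:count}
  Let $k\ge2$ and let $S\subseteq\F$ have size $s\ge2$. There are distinct
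  $x,y\in S$, a class $C$ and a set $S'\subseteq S$ such that
  $|S'|+1\ge(s+1)/k^2$ and $z-x,\,z-y\in C$ for all $z\in S'$.
\end{lemma}

\begin{proof}
  Count the ordered triples $(x,y,z)$ of distinct elements of $S$ for which
  $z-x$ and $z-y$ lie in a common class. By the Cauchy--Schwarz inequality,
  each of the $s$ choices of $z$ gives at least $(s-1)^2/k-(s-1)$ triples.
  There are $s(s-1)k$ choices for $x$, $y$ and the class, so one of them
  accounts for at least $(s-1-k)/k^2$ values of $z$. This is at least
  $(s+1)/k^2-1$, because $k+2\le k^2$.
\end{proof}

\begin{theorem}\label{t:orth}
  Let $b_1,\dots,b_n$ be positive integers with least common multiple
  $k\ge2$. If $k\mid(q-1)$ and $q>2k^{2n}$, then there are pairwise orthogonal
  orthomorphisms $\theta_1,\dots,\theta_n$ with $\theta_i\in\D_{b_i}(q)$.
\end{theorem}

\begin{proof}
  Sort the elements $z\in\F\setminus\{0,1\}$ by the classes of $z$ and $z-1$,
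  and let $S_0$ be a largest part. Then $|S_0|\ge(q-2)/k^2$, so
  $|S_0|+1>2k^{2(n-1)}$. For $i=1,\dots,n$ in turn, apply Lemma~\ref{l:count}
  to $S_{i-1}$ to obtain $x_i$, $y_i$, $C_i$ and $S_i$. This is possible
  because, by induction, $|S_{i-1}|+1>2k^{2(n-i)}\ge2$.

  Put $\theta_i=N_{b_i}(x_i,y_i)$. Since $x_i,y_i\in S_0$ and
  $H_k\subseteq H_{b_i}$, Lemma~\ref{l:nearlin} gives $\theta_i\in\D_{b_i}$.
  If $i<j$, then $x_j,y_j\in S_i$. So $\theta_j-\theta_i$ is a cyclotomic map
  of index $k$ with all its multipliers in $C_i$. It is a permutation by
  Lemma~\ref{l:perm}.
\end{proof}

In \cite[Cor.~1]{FW17} the same conclusion is reached for $q\ge q_0$, where
$t=2n$ and $q_0$ is the least positive integer with
\[
  q_0k^{-t}-(t-1-t/k+k^{-t})\sqrt{q_0}-t/k>1.
\]
The bracket is non-negative and $\sqrt{q_0}\ge1$, so $q_0>2nk^{2n}$. Hence
Theorem~\ref{t:orth} implies that corollary for $k\ge2$, while for $k=1$ any
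$n$ distinct linear orthomorphisms will do. When $n,k\ge2$ the bracket exceeds
$1$, so that $q_0>k^{4n}$.

\section{Concluding remarks}\label{s:conclude}

Lemma~\ref{l:prime} has a different character from the construction that it
replaces. In \cite[Lemma~7]{FW17} a linear map $x\mapsto rx$ is altered on a
few classes $\{\pm v_i\}$. This requires non-zero elements $r,m_i,v_i$ with
$m_1\ne r$, permutations $\rho,\tau$ and signs $\sigma(i)$ such that
\begin{equation}\label{e:FW}
  \sigma(i)m_iv_i=rv_{\rho(i)}
  \qquad\text{and}\qquad
  (m_i-1)v_i=(r-1)v_{\tau(i)}.
\end{equation}
Example~4 of \cite{FW17} has $r=\xi$ with $\xi^2=2$, together with
$m_5=2+2\xi$, $v_5=2-\xi$ and $v_{\tau(5)}=4-3\xi$. For $i=5$ the second
equation reads $3\xi-2=7\xi-10$, which is false in odd characteristic. The
other three examples are unavailable when $q\equiv23\pmod{24}$, since $-1$,
$-2$ and $-3$ are then non-squares.

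No other choice of constants in $\mathbb{Q}(\sqrt2)$ would give valid
identities, because the system has no real solution. Indeed, it implies that
$r\ne1$ and
\[
  v_i=r\sigma(i)v_{\rho(i)}+(1-r)v_{\tau(i)}.
\]
Over the reals, the vectors $(v_i)$, $(\sigma(i)v_{\rho(i)})$ and
$(v_{\tau(i)})$ would be collinear and of equal length, and either all distinct
or all equal. A line meets a sphere at most twice, so they would be equal,
forcing $m_1=r$. Lemma~\ref{l:prime} avoids this obstacle by using the relation
$2k+1=0$. Together with Lemma~\ref{l:composite}, it shows that the statement of
Fear and Wanless is correct in the affected fields.

We have not reproved \cite[Thm~6]{FW17}, which finds an orthomorphism
orthogonal to each member of an arbitrary given family. Our counting argument
has to choose the whole family itself. It would be interesting to know whether
Weil's theorem can be avoided there too.

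\end{document}
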